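# The density of ramified primes in arbitrary $p$-adic Galois representations

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Fix a number field $L$ and a finite extension $K$ of $\mathbf Q_p$. For a continuous representation
$$\rho:G_L\to GL_m(K),$$
let $S_\rho$ be its set of ramified primes. Ramakrishna [R] found irreducible $\rho$ for which $S_\rho$ is infinite, and Khare and Rajan [KR] proved that $S_\rho$ has density zero whenever $\rho$ is semisimple. Some hypothesis is needed, since Kummer theory gives reducible representations ramified everywhere [S, III-12]. We prove a bound that holds for every $\rho$, and we show that it is optimal.

Let $\varepsilon$ be the $p$-adic cyclotomic character and $q_v$ the norm of a prime $v$. For a $p$-adic representation $W$ of $G_L$, let $\Lambda(W)$ be the set of $v\nmid p$ such that some arithmetic Frobenius element at $v$ has the eigenvalue $q_v$ on $W$. Let $\mathfrak g$ be the Lie algebra of the $p$-adic Lie group $\rho(G_L)$ and $\mathfrak r$ its solvable radical. Put
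$$\mathfrak n=[\mathfrak g,\mathfrak r],$$
with the adjoint action of $G_L$. Densities are natural densities.

**Theorem 1** *Let $\rho:G_L\to GL_m(K)$ be any continuous representation.*

*(a) The set $\Lambda(\mathfrak n)$ has a rational density $\delta(\rho)$, and $S_\rho\setminus\Lambda(\mathfrak n)$ has density zero. Thus $S_\rho$ has upper density at most $\delta(\rho)$. If $\mathfrak r$ is nilpotent, then $\delta(\rho)=0$.*

*(b) If $\rho$ is finitely ramified, there is a constant $C$ with the following property. For every subset $T\subset\Lambda(\mathfrak n)$ there is a continuous $\rho'$, with the same image and the same semisimplification as $\rho$, such that $S_{\rho'}$ and $T$ differ by at most $C$ primes. One can take $\rho'$ arbitrarily close to $\rho$.*

For semisimple $\rho$ we have $\mathfrak n=0$, and (a) is the theorem of [KR]. Part (a) also gives density zero for many other representations, such as all those with $\mathfrak g=[\mathfrak g,\mathfrak g]$. By (b), every density in $[0,\delta(\rho)]$ occurs near a finitely ramified $\rho$.

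There is also an optimal bound in terms of the semisimplification $\sigma$ alone. The set $\Lambda(\mathrm{End}\,\sigma)$ consists of the $v$ at which two Frobenius eigenvalues have ratio $q_v$. It has a rational density, which we call $\Delta(\sigma)$.

**Theorem 2** *Let $\sigma:G_L\to GL_m(K)$ be continuous and semisimple.*

*(a) If $\rho^{ss}\cong\sigma$, then $S_\rho$ has upper density at most $\Delta(\sigma)$. If $\sigma$ is finitely ramified, the sets $S_\rho$ with $\rho^{ss}\cong\sigma$ are, up to sets of density zero, exactly the subsets of $\Lambda(\mathrm{End}\,\sigma)$.*

*(b) The finiteness assumption cannot be removed. For $p\ge5$ there is a semisimple $\sigma:G_{\mathbf Q}\to GL_4(\mathbf Q_p)$ with $\Delta(\sigma)=1$ such that $S_\rho$ has density zero whenever $\rho^{ss}\cong\sigma$.*

For example, $\Delta(1\oplus\mathrm{Sym}^2V_pE)=1$ for an elliptic curve $E$. If $\chi$ is a character of infinite order of the anticyclotomic $\mathbf Z_p$-extension of an imaginary quadratic field, then $\Delta(1\oplus(\varepsilon\otimes\mathrm{Ind}\,\chi))=1/2$.

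Finally we find all the Lie algebras that can behave like the Kummer example.

**Theorem 3** *For a finite-dimensional Lie algebra $\mathfrak g$ over $\mathbf Q_p$ the following are equivalent.*

1. *Over some number field there is a $\rho$ with Lie algebra $\mathfrak g$ that is ramified at all but finitely many primes.*
2. *Over some number field there is a $\rho$ with Lie algebra $\mathfrak g$ for which $S_\rho$ has upper density one.*
3. *There is a nonzero Lie algebra homomorphism $\lambda:\mathfrak g\to\mathbf Q_p$ such that $\lambda(X)$ is an eigenvalue of $\mathrm{ad}\,X$ for every $X\in\mathfrak g$.*

The theorem of [KR] has been extended to larger coefficient rings [KLR2], [Sa] and to converging sequences of representations [BCKL]. Its sharpness among semisimple representations is studied in [KLR1]. Our proof of Theorem 1(a) adapts the idea of [KR], that tame inertia forces an eigenvalue condition on Frobenius.

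The main work is in the converse. When $\mathfrak n$ is abelian it follows from standard Galois cohomology; Kummer classes and Flach's classes [F] are familiar examples of the cocycles involved. In general there are nonlinear obstructions, in infinitely many variables. We reduce them to a bounded number of equations, and solve these with Brauer's theorem on forms. We leave the following open.

**Question 1** *If $\rho$ is infinitely ramified, is there a $\rho'$ such that $\rho'\oplus\varepsilon$ and $\rho\oplus\varepsilon$ have the same image and $S_{\rho'}$ has density $\delta(\rho)$?*

## 2 Proof of Theorem 1

### 2.1 The main proposition

Part (b) is a consequence of the following statement.

**Proposition 1** *Let $\rho:G_L\to GL_m(K)$ be continuous and unramified outside a finite set $S$ containing the places above $p$ and $\infty$. Let $U\subset GL_m$ be a unipotent $K$-subgroup normalised by $\rho(G_L)$, with Lie algebra $\mathfrak u$. There is a constant $C$ such that for every $T\subset\Lambda(\mathfrak u)\setminus S$ there are continuous maps $b_x:G_L\to U(K)$, $x\in K$, with these properties:*

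1. *$\rho_x=b_x\rho$ is a representation, unramified outside $S\cup T$;*
2. *for $x\ne0$, it is ramified at all but at most $C$ primes of $T$;*
3. *$b_x\to1$ uniformly as $x\to0$.*

To deduce Theorem 1(b), regard $\rho$ as a representation on a $\mathbf Q_p$-vector space $V$, with image $\Gamma$. The ideal $\mathfrak n$ acts by zero on every simple $\mathfrak g$-module [Bo, §5.3]. So $U=\exp\mathfrak n$ is a unipotent $\mathbf Q_p$-group normalised by $\Gamma$, and $\Gamma\cap U(\mathbf Q_p)$ is open in $U(\mathbf Q_p)$. Apply the proposition to $U$ and $T\setminus S$.

Let $P$ be an open normal pro-$p$ subgroup of $\Gamma$. Its Frattini subgroup $\Phi(P)$ is open, so $b_x$ takes values in $\Phi(P)$ for small $x$. Then $\rho_x(G_L)$ is a closed subgroup of $\Gamma$ mapping onto $\Gamma/\Phi(P)$, and therefore equals $\Gamma$. Finally, $\rho_x$ and $\rho$ agree on the graded pieces of the filtration of $V$ by the $K$-subspaces $\mathfrak n^iV$. Hence they have the same semisimplification.

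We now prove Theorem 1(a), and then the proposition.

### 2.2 Tame inertia

Let $\mu$ be the Haar probability measure on $G_L$. For a $p$-adic representation $W$ put
$$Y(W)=\{g\in G_L:\det(g-\varepsilon(g)\mid W)=0\}.$$
This set is closed and stable under conjugation. If $W$ has a stable filtration, then $Y(W)$ is the union of the sets attached to the graded pieces.

**Lemma 1** *The interior $Y^\circ$ of $Y(W)$ is open and closed, and $\Lambda(W)$ has density $\mu(Y^\circ)\in\mathbf Q$.*

**Proof:** The determinant is an analytic function on the image of $W\oplus\varepsilon$. On a small ball about any point, it either vanishes identically or has a zero set of measure zero. So $Y^\circ$ is open and closed, and $Y'=Y(W)\setminus Y^\circ$ is closed of measure zero.

By the Chebotarev theorem, the primes with a Frobenius element in $Y^\circ$ have density $\mu(Y^\circ)$. Those with a Frobenius element in $Y'$ have upper density at most $\mu(Y'H)$ for every open normal subgroup $H$. The infimum of these numbers is $\mu(Y')=0$. ∎

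**Lemma 2** *Suppose that $W$ and $\varepsilon$ factor through a $p$-adic Lie quotient of $G_L$, and let $Z$ be an element of its Lie algebra with $d\varepsilon(Z)=1$. If the action of $Z$ on $W$ commutes with $G_L$ and does not have the eigenvalue $1$, then $\Lambda(W)$ has density zero.*

**Proof:** Fix $g$ in the quotient. For small $s\in\mathbf Z_p$, the eigenvalues of $g\exp(sZ)$ on $W(-1)$ have the form $\alpha e^{s(z-1)}$, where $\alpha$ is constant and $z\neq1$ is an eigenvalue of $Z$ on $W$. Each equals $1$ for at most one small $s$. Thus $Y^\circ$ is empty. ∎

Now let $\rho$ be arbitrary. Its image has an open normal torsion-free pro-$p$ subgroup, which contains the image of the inertia group $I_v$ for all but finitely many $v$. Let $v\nmid p$ be such a prime, with $\rho(I_v)\neq1$. Then $\rho(I_v)$ is topologically generated by an element $\tau$ of infinite order, and a Frobenius element $\phi$ satisfies
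$$\rho(\phi)\,\tau\,\rho(\phi)^{-1}=\tau^{q_v}.$$
So $\log\tau\in\mathfrak g$ is an eigenvector of $\phi$ with eigenvalue $q_v$. It follows that $v\in\Lambda(\mathfrak n)\cup\Lambda(\mathfrak g/\mathfrak n)$.

On the Lie algebra of the image of $\rho\oplus\varepsilon$, the character $d\varepsilon$ is nonzero and vanishes on a Levi subalgebra. Hence the radical contains an element $Z$ with $d\varepsilon(Z)=1$. Its image in $\mathfrak g$ lies in $\mathfrak r$, so $Z$ acts by zero on $\mathfrak g/\mathfrak n$. By Lemma 2, $\Lambda(\mathfrak g/\mathfrak n)$ has density zero.

If $\mathfrak r$ is nilpotent, the stable filtration $\mathfrak n\supset[\mathfrak r,\mathfrak n]\supset\cdots$ reaches zero, and $Z$ acts by zero on its graded pieces. So $\Lambda(\mathfrak n)$ has density zero as well. With Lemma 1, this proves Theorem 1(a).

### 2.3 Adding primes of ramification

We use the notation of Proposition 1. For a finite set $Q$ of primes outside $S$, let $\Pi_Q$ be the Galois group of the maximal extension of $L$ unramified outside $S\cup Q$. All cochains are continuous.

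**Lemma 3** *Let $W$ be a finite-dimensional representation of $\Pi_\emptyset$ over $K$. Then $h=\dim H^2(\Pi_\emptyset,W)$ is finite, and:*

*(i) if $Q\cap\Lambda(W)=\emptyset$, the inflation $H^2(\Pi_\emptyset,W)\to H^2(\Pi_Q,W)$ is surjective;*

*(ii) every $T\subset\Lambda(W)\setminus S$ has a subset $B$ with $|B|\le h$ such that, for each $v\in T\setminus B$, some cocycle $c_v:\Pi_{B\cup\{v\}}\to W$ is nonzero on $I_v$.*

**Proof:** There is an exact sequence, compatible with enlarging $Q$,
$$H^1(\Pi_Q,W)\to\bigoplus_{v\in Q}W(-1)^{\mathrm{Frob}_v}\to H^2(\Pi_\emptyset,W)\to H^2(\Pi_Q,W)\to\bigoplus_{v\in Q}W(-1)_{\mathrm{Frob}_v},$$
whose first map is restriction to inertia. For finite $p$-primary coefficients this is the localisation sequence for $Q\subset\mathrm{Spec}\,\mathcal O_{L,S}$, combined with the comparison of étale and Galois cohomology [M, II.2.9]. All its terms are then finite. We may therefore pass to the limit over the finite quotients of a lattice in $W$, and invert $p$. This gives the sequence and the finiteness of $h$.

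In (i) the last term vanishes. For (ii), choose a nonzero $w_v\in W(-1)^{\mathrm{Frob}_v}$ for each $v\in T$. Choose $B$ so that the images in $H^2(\Pi_\emptyset,W)$ of the $w_v$, $v\in B$, form a basis of the span of all the images. Then use exactness for $Q=B\cup\{v\}$. ∎

### 2.4 The abelian case

If $U$ is abelian, apply Lemma 3(ii) to $W=\mathfrak u$ and take
$$b_x=\exp\Big(x\sum_{v\in T\setminus B}\kappa_vc_v\Big),$$
where the $\kappa_v\in K^*$ tend to zero fast enough for uniform convergence. For $v\in T\setminus B$, only the term $c_v$ is nonzero on $I_v$. This proves the proposition in this case.

For general $U$ such a sum has to be lifted through central extensions. We will introduce each prime as far down the central series as possible. By Lemma 3(i), it then adds nothing to the later obstruction spaces. The remaining obstructions are handled by the following result.

**Brauer's theorem** ([Br]) *Given $K$, $h$ and $D$, there is an $N$ such that any $h$ polynomials over $K$ in $N$ variables, of degree at most $D$ and without constant term, vanish together on some line through the origin of $K^N$.*

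Brauer proves the existence of a nontrivial common zero for homogeneous forms. The version above follows by applying this to all the homogeneous components.

### 2.5 The general case

Let $U=U_1\supset\dots\supset U_{c+1}=1$ be the lower central series. Each $W_k=U_k/U_{k+1}$ is a representation of $\Pi_\emptyset$. Put $h_k=\dim H^2(\Pi_\emptyset,W_k)$ and $h=\sum h_k$. Fix polynomial sections $\iota_k:U/U_k\to U/U_{k+1}$ with $\iota_k(1)=1$. They identify $U/U_{k+1}$ with $W_k\times U/U_k$, and $U$ with $\prod W_k$, as varieties. Write ${}^gu=\rho(g)u\rho(g)^{-1}$. Then $b\rho$ is a homomorphism exactly when
$$b(gg')=b(g)\cdot{}^gb(g').\tag{1}$$

Let $T_k$ be the set of $v\in T$ for which $k$ is the *largest* index with $v\in\Lambda(W_k)$. These sets partition $T$. Lemma 3(ii), for $W_k$ and $T_k$, gives a set $B_k$ and cocycles $c_v$ for $v\in J_k=T_k\setminus B_k$. Put $J=\bigcup J_k$.

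**A formal solution.** We first solve (1) formally, in the manner of Kuranishi's construction in deformation theory. Compare also the induction on the central series in [Ki].

Introduce variables $t_v$, $v\in J$. For a $K$-vector space $M$, let $M\{t\}$ be the space of formal series *of bounded degree* in these variables, with coefficients in $M$. It is a module over the ring $R=K\{t\}$. A linear map $M\to M'$, continuous or not, induces an $R$-linear map $M\{t\}\to M'\{t\}$.

Let $A^n_k$ be the algebra of continuous functions $G_L^n\to K$ that factor through $\Pi_Q^n$ for some finite $Q\subset T_1\cup\dots\cup T_k$. The spaces
$$C_k^n=A_{k-1}^n\otimes W_k$$
form a cochain complex, with differential $\partial$. The sets $T_1,\dots,T_{k-1}$ are disjoint from $\Lambda(W_k)$. So Lemma 3(i) gives $\dim H^2(C_k^\bullet)\le h_k$. By splitting this complex of vector spaces, we obtain linear maps $\eta:C_k^2\to C_k^1$, $\eta':C_k^3\to C_k^2$ and $\pi:C^2_k\to C^2_k$ with
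$$1=\partial\eta+\eta'\partial+\pi\ \text{ on }C_k^2,\qquad \mathrm{rank}\,\pi\le h_k.\tag{2}$$

**Lemma 4** *There are elements $b_k\in(U/U_{k+1})(A_k^1\{t\})$ and ideals $\mathfrak a_k\subset R$, for $0\le k\le c$, such that:*

*(i) $b_k$ satisfies (1) over the ring $A_k^2\{t\}/\mathfrak a_kA_k^2\{t\}$;*

*(ii) for $k\geq1$, $b_k=\beta_k\cdot\iota_k(b_{k-1})$, where $\beta_k=\sum_{v\in J_k}t_vc_v+\beta_k'$ and $\beta'_k\in C_k^1\{t\}$;*

*(iii) $\mathfrak a_k$ has at most $h_1+\dots+h_k$ generators. These generators and the $\beta_k$ have no constant term, and their degrees are bounded independently of $T$.*

**Proof:** Start with $b_0=1$ and $\mathfrak a_0=0$. Given $b_{k-1}$, put $a=\iota_k(b_{k-1})$. Let $z\in C_k^2\{t\}$ be the $W_k$-coordinate of $a(g)\cdot{}^ga(g')\cdot a(gg')^{-1}$. It has no constant term, and its degree is bounded in terms of $U$ and the degree of $b_{k-1}$. By induction,
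$$a(g)\cdot{}^ga(g')\equiv z(g,g')\,a(gg')\pmod{\mathfrak a_{k-1}}.$$
Expand $a(g)\cdot{}^ga(g')\cdot{}^{gg'}a(g'')$ in the two possible ways. As $W_k$ is central in $U/U_{k+1}$, we get $\partial z\in\mathfrak a_{k-1}C_k^3\{t\}$.

Put $\beta_k'=-\eta z$. Let $\mathfrak a_k$ be generated by $\mathfrak a_{k-1}$ and the coordinates of $\pi z$ in a basis of the image of $\pi$. Modulo $\mathfrak a_{k-1}$, the product $b_k(g)\cdot{}^gb_k(g')\cdot b_k(gg')^{-1}$ lies in $W_k$. By (2) it equals
$$\partial\beta_k+z=z-\partial\eta z=\eta'\partial z+\pi z.$$
This lies in $\mathfrak a_kC_k^2\{t\}$, because $\eta'$ acts $R$-linearly. ∎

**Convergence.** Let $f_1,\dots,f_h$ be the generators of $\mathfrak a_c$. By Lemma 4(i), each coordinate of the difference between the two sides of (1), for $b=b_c$, has the form $\sum f_iE_i$ with $E_i\in A_c^2\{t\}$. The $f_i$, the $\beta_k$ and all these $E_i$ form a finite list of series. Give their coefficients the supremum norm.

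Enumerate $J$ as $v_1,v_2,\dots$. As the degrees are bounded, only finitely many terms of these series have $t_{v_n}$ as their last variable. Choose $\kappa_{v_n}\in K^*$ with $|\kappa_{v_n}|\le1$, so small that its product with the coefficient of each such term has norm at most $1/n$.

Then all the listed series converge at every point $t$ for which $t_v/\kappa_v$ is bounded. Evaluation respects sums and products. So if $f_1(t)=\dots=f_h(t)=0$ at such a point, we obtain a continuous solution $b:G_L\to U(K)$ of (1). It factors through the Galois group of the maximal extension unramified outside $S\cup T$, since every coefficient does.

**A zero with few vanishing coordinates.** Take $N$ from Brauer's theorem, for $h$ and the degree bound of Lemma 4. It does not depend on $T$. Substitute
$$t_{v_n}=\kappa_{v_n}F(n),\qquad F(X)=s_0+s_1X+\dots+s_{N-1}X^{N-1}.$$
Each $f_i$ becomes a polynomial in $s_0,\dots,s_{N-1}$, with the same degree bound and no constant term. Hence there is an $F\ne0$ such that all the $f_i$ vanish at $t_{v_n}=x\kappa_{v_n}F(n)$, for every $x\in K$. Let $b_x$ be the resulting solution of (1). Its coordinates are polynomials in $x$ without constant term, whose coefficients are continuous functions on $G_L$. This gives properties 1 and 3.

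Let $x\neq0$. As $F$ has fewer than $N$ roots, $t_v\ne0$ for all but fewer than $N$ primes of $J$. Take $v\in J_k$ with $t_v\ne0$, and $\tau\in I_v$ with $c_v(\tau)\neq0$. Every term of $\beta_k$ other than $t_vc_v$ factors through some $\Pi_Q$ with $v\notin Q$. Therefore
$$\beta_k(\tau)-\beta_k(1)=t_vc_v(\tau)\ne0.$$
So $b_x(\tau)\neq1$, and $\rho_x$ is ramified at $v$. Property 2 holds with $C=h+N$. Proposition 1 and Theorem 1 are proved.

## 3 Proof of Theorem 2

### 3.1 The bound and its sharpness

If $\rho^{ss}\cong\sigma$, then $\Lambda(\mathfrak n)\subset\Lambda(\mathrm{End}\,\rho)=\Lambda(\mathrm{End}\,\sigma)$. By Theorem 1(a), $S_\rho$ lies in this set up to density zero.

For the converse, write $\sigma=\bigoplus V_i$ with the $V_i$ irreducible. The Lie algebra of the image of $\sigma\oplus\varepsilon$ is reductive, and $G_L$ acts on its centre through a finite group. By averaging we find an invariant element $Z$ with $d\varepsilon(Z)=1$. By Schur's lemma the minimal polynomial of $Z$ on $V_i$ is irreducible over $K$. Let $w_i\in K$ be the mean of its roots.

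If $Z$ has the eigenvalue $1$ on $\mathrm{Hom}(V_j,V_i)$, the two minimal polynomials are translates of each other by $1$, so $w_i=w_j+1$. This relation on the indices has no cycles. We can therefore number the $V_i$ so that it implies $i<j$.

Let $U$ be the group of block upper triangular unipotent matrices, so that $\mathfrak u=\bigoplus_{i<j}\mathrm{Hom}(V_j,V_i)$. By Lemma 2, $\Lambda(\mathrm{End}\,\sigma)\setminus\Lambda(\mathfrak u)$ has density zero. When $\sigma$ is finitely ramified, Proposition 1 for $\sigma$ and $U$ now gives (a).

### 3.2 An infinitely ramified example

Let $p\ge5$. Let $\vartheta_1:G_{\mathbf Q}\to GL_2(\mathbf F_p)$ be the representation on the $p$-torsion of $y^2+y=x^3-x$, which is surjective. All lifts below have determinant $\varepsilon$, and $D_v$ denotes a decomposition group. A prime $q\not\equiv0,\pm1\pmod p$ is *nice* for a lift $\vartheta_n$ modulo $p^n$ if $\vartheta_n$ is unramified at $q$ and its Frobenius eigenvalues have ratio $q$. We use two results of Khare, Larsen and Ramakrishna.

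- A nonzero class in $H^1(G_{\mathbf Q},\mathrm{Sym}^2\vartheta_1)$ is nonzero on $D_q$ for infinitely many $q$ that are nice for $\vartheta_n$. This is [KLR1, Fact 5], since $\mathrm{Sym}^2\vartheta_1=\mathrm{Ad}^0\vartheta_1(1)$.
- There is a finite set $S_0\ni p$ with the following property. Let $\vartheta_n$ be unramified outside a finite set $S\supset S_0$, and choose a lift to $\mathbf Z_p$ of $\vartheta_n|_{D_v}$ for each $v\in S$. Then $\vartheta_n$ has a lift $\vartheta_{n+1}$ that agrees with these choices modulo $p^{n+1}$, up to conjugation, and all of whose local restrictions lift to $\mathbf Z_p$. This is the inductive step in the proof of the Main Theorem of [KLR1] (Lemmas 6 and 8, Propositions 9 and 10).

List the countably many nonzero classes in $H^1(G_{\mathbf Q},\mathrm{Sym}^2\vartheta_1)$ as $\xi_1,\xi_2,\dots$. At step $n$, choose a new prime $q_n$, nice for $\vartheta_n$, at which $\xi_n$ is unramified and nonzero. Prescribe at $q_n$ the ramified lift
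$$\psi\otimes\begin{pmatrix}\varepsilon&p^nc\\0&1\end{pmatrix},$$
where $c$ is the Kummer cocycle of $q_n$ and $\psi$ is the appropriate unramified character with $\psi^2=1$. Keep all earlier local choices, and lift to $\vartheta_{n+1}$. The limit $\vartheta$ has the prescribed restrictions, by compactness. Put $M=\mathrm{Sym}^2\vartheta$ and $W=M\otimes\mathbf Q_p$.

We claim that $H^1(G_{\mathbf Q},W)=0$. At $q=q_n$, the inertia invariants of $W$ and of $W^*(1)$ are lines on which $D_q$ acts by $\varepsilon^2$ and $\varepsilon$. Local duality and the Euler characteristic formula give $H^1(D_q,W)=0$. So $H^1(D_q,M)$ is torsion, and the $D_q$-quotient $M\to\mathbf Z_p$ maps it to zero in $\mathrm{Hom}(D_q,\mathbf Z_p)$.

On the other hand, $M/pM=\mathbf F_p(2)\oplus\mathbf F_p(1)\oplus\mathbf F_p$ as a $D_q$-module. Since $q\not\equiv\pm1\pmod p$, the nonzero unramified class $\xi_n|_{D_q}$ has nonzero image in $H^1(D_q,\mathbf F_p)$. Hence no $\xi_n$ lifts to $H^1(G_{\mathbf Q},M)$, and this group is $p$-divisible. It embeds in $\varprojlim H^1(G_{\mathbf Q},M/p^nM)$, so it is zero.

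Let $\sigma=W\oplus1$. Every $g$ has the eigenvalue $\varepsilon(g)$ on $W$, so $\Delta(\sigma)=1$. If $\rho^{ss}\cong\sigma$, the claim shows that $\rho$ has a trivial subrepresentation with quotient $W$. Then $\mathfrak n\subset W^*$. The image of $\vartheta$ is $GL_2(\mathbf Z_p)$, and the scalar $Z=1/2$ has $d\varepsilon(Z)=1$ and acts on $W^*$ by $-1$. Lemma 2 and Theorem 1(a) show that $S_\rho$ has density zero. This proves (b).

## 4 Proof of Theorem 3

Clearly 1 implies 2. If 2 holds, then $\delta(\rho)=1$, and $Y(\mathfrak n)=G_L$ by Lemma 1. In particular $\varepsilon$ is trivial on $\ker\rho$. Its derivative $\lambda:\mathfrak g\to\mathbf Q_p$ satisfies 3.

Assume 3. Choose $X_0\in\mathfrak r$ with $\lambda(X_0)=1$. The polynomial $\det(\mathrm{ad}\,X-\lambda(X)\mid\mathfrak g/\mathfrak n)$ is nonzero at $X_0$. So the corresponding determinant on $\mathfrak n$ vanishes identically.

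By Ado's theorem we may assume that $\mathfrak g\subset M_m(\mathbf Q_p)$. Choose a lattice $\mathfrak l$ of $\mathfrak g$ with
$$\mathfrak l\subset p^2M_m(\mathbf Z_p),\qquad[\mathfrak l,\mathfrak l]\subset p^2\mathfrak l,\qquad\lambda(\mathfrak l)\subset p^2\mathbf Z_p.$$
Then $\exp\mathfrak l$ is a pro-$p$ group, with the character $\chi(\exp X)=e^{\lambda(X)}$. It suffices to find a finitely ramified $\rho:G_L\to\exp\mathfrak l$ with open image and $\chi\circ\rho=\varepsilon$. For then $\Lambda(\mathfrak n)$ contains every $v\nmid p$, and Theorem 1(b) gives 1.

### 4.1 A group with few relations

Let $L=\mathbf Q(\mu_{p^n})$, with $n$ large. Let $\Pi$ be the Galois group of its maximal pro-$p$ extension unramified outside $p$. (For regular $p$ this group is free, and Greenberg [G] used such groups to construct representations with open image.)

A minimal presentation of $\Pi$ has $d$ generators and $r$ relations, where $d-r=1+[L:\mathbf Q]/2$ and $r$ is the $p$-rank of the class group of $L$ [NSW, §10.7]. By the Ferrero–Washington theorem [FW], $r$ is bounded independently of $n$. By Leopoldt's conjecture for abelian fields [Bru], $\Pi^{ab}$ has rank $d-r$. So the $r\times d$ matrix of exponent sums of the relations has rank $r$.

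Choose the generators $x_i$ so that $\varepsilon(x_i)=1$ for $i>1$. The first column of the matrix is then zero, and we may assume that the last $r$ columns are independent.

Let $\mathfrak h$ be the generalised null space of $\mathrm{ad}\,X_0$. It is a subalgebra, and $\mathfrak g=\mathfrak h+\mathfrak n$ because $[X_0,\mathfrak g]\subset\mathfrak n$. Put $H=\exp(\mathfrak h\cap\mathfrak l)$. By the Campbell–Hausdorff formula, the relations define an analytic map $H^d\to H^r$. It sends the point
$$\big(\exp(\log\varepsilon(x_1)\cdot X_0),1,\dots,1\big)$$
to the identity. Consider its derivative there in the last $r$ variables. On each graded piece of the filtration of $\mathfrak h$ by the spaces $\ker(\mathrm{ad}\,X_0)^j$, this derivative is given by the last $r$ columns of the matrix. So it is invertible.

By the implicit function theorem, there is a homomorphism $\rho_1:\Pi\to H$ with this value at $x_1$, and with any prescribed values close to $1$ at $x_2,\dots,x_{d-r}$. Send $\dim\mathfrak h-1$ of these generators to the exponentials of a small basis of $\mathfrak h\cap\ker\lambda$. Send the rest of them, which we call *spare*, to $1$. Then $\chi\circ\rho_1=\varepsilon$. Indeed both characters take values in a torsion-free group, and they agree on $x_1,\dots,x_{d-r}$, which span $\Pi^{ab}\otimes\mathbf Q_p$.

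### 4.2 The unipotent part

Let $Y_1,\dots,Y_e\in\mathfrak l$ be a basis of $\mathfrak n$. Take $N$ from Brauer's theorem for $rm^2$ polynomials of degree at most $m$. As $r$ is bounded, $N$ can be chosen independently of $n$. So for large $n$ there are $Ne$ spare generators, which we label $x_{ij}$ with $i\le N$ and $j\le e$. For $s\in\mathbf Z_p^N$, modify $\rho_1$ on the generators by sending $x_{ij}$ to $\exp(s_iY_j)$.

The value of an ordinary word is then multiplied by a product of factors $\exp(s_iY)$ with $Y\in\mathfrak n$. Any product of $m$ matrices from $\mathfrak n$ is zero. So the entries of the value of the word are polynomials in $s$ of degree less than $m$. The same holds for pro-$p$ words, by passing to the limit.

The relations thus impose $rm^2$ polynomial equations, which hold at $s=0$. Brauer's theorem gives a nonzero solution $s\in\mathbf Z_p^N$. The resulting homomorphism $\rho:\Pi\to\exp\mathfrak l$ still satisfies $\chi\circ\rho=\varepsilon$. The Lie algebra of its image contains $\mathfrak h$, and it contains $\mathfrak n$ because some $s_i\ne0$. So the image is open, and Theorem 3 is proved.

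**Remarks:**

- Proposition 1 gives all the possible ramification sets, up to a bounded number of primes. Suppose that $b\rho$ is a representation, with $b$ valued in $U(K)$, that is ramified at $v\notin S$. Let $k$ be maximal with $b(I_v)\subset U_k$. Then $b$ induces a nonzero Frobenius-equivariant homomorphism $I_v\to W_k$, so $v\in\Lambda(\mathfrak u)$.
- If all the $h_k$ vanish, there are no equations to solve, and we may take $F=1$ in §2.5. Then for $x\neq0$ the primes outside $S$ that ramify in $\rho_x$ are exactly those of $T$.
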